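\documentclass{amsart}

\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\K}{\mathbf{K}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[A non-Hopfian Kazhdan group]
{A short construction of a finitely presented non-Hopfian group
with Kazhdan's Property~(T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornulier proved that some finitely presented $S$-arithmetic Kazhdan
group has a finitely presented non-Hopfian central quotient. We give a
short proof, using a group of $5\times5$ matrices. It needs neither
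Abels' criterion for compact presentability nor Lie algebra homology:
the group is obtained by amalgamating two copies of
$\SL_3(\Z[1/p])\ltimes\Z[1/p]^3$ and adding one relation.
\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{non-Hopfian} if it has a surjective endomorphism with
nontrivial kernel. A locally compact group has \emph{Property~(T)}, or
is \emph{Kazhdan}, if each of its continuous unitary representations
that almost has invariant vectors fixes a nonzero vector; see
\cite{BHV}.

Ollivier and Wise \cite{OW} found non-Hopfian Kazhdan groups and raised
the problem of finding finitely presented ones. Cornulier solved it with
the following theorem \cite[Theorem~1.3]{Cor} (see also \cite{Err}).

\begin{thm}[Cornulier]\label{t:main}
There are an $S$-arithmetic lattice $\Gamma$ and a central subgroup $Z$
of $\Gamma$ for which both $\Gamma$ and $\Gamma/Z$ are finitely
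presented Kazhdan groups, and $\Gamma/Z$ is non-Hopfian.
\end{thm}

The difficulty is finite presentability. Cornulier's groups consist of
triangular matrices with four diagonal blocks over $\Z[1/p]$, of total
size at least $8$. He passes to a $p$-adic group by a theorem of Kneser
\cite{Kneser}, applies a criterion for compact presentability from Abels'
monograph \cite{Abels}, and verifies it by computing the first two
homology groups of the Lie algebra of the unipotent radical.

We replace these three steps by a direct argument, for a smaller group:
the semidirect product of $\SL_3(\Z[1/p])$ with the $7$-dimensional
Heisenberg group over $\Z[1/p]$. This Heisenberg group is generated by
rows $f$ and columns $v$, and the commutator of $f$ and $v$ is the scalar
$fv$. The point is that once rows are known to commute with the columns
they annihilate, all other commutator relations follow, by the one-line
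computation (\ref{e:key}). Moreover, a single such commutation implies
all the others, thanks to the action of $\SL_3(\Z[1/p])$.

The only finiteness theorem we quote is the classical finite
presentability of $\SL_3(\Z[1/p])$ itself. Likewise, Property~(T) is
deduced from Kazhdan's theorem on $\SL_3$, without the results of Wang
\cite{Wang} on non-semisimple groups used in \cite{Cor}.

The group is not new. It is the smallest of the three-block groups that
\cite[Remark~2.6]{Cor} proposes when finite presentability is not
required, and Thom \cite[\S2]{Thom} used its analogue over
$\mathbf{F}_p[t,t^{-1}]$. The mechanism that makes $\Gamma/Z$
non-Hopfian is the same as in \cite{Cor}, and comes from Hall \cite{Hall}
and Abels \cite{AbelsEx}. Closest in method is the work of Santos Rego
\cite{SR}, who presents parabolic subgroups of Chevalley groups by
commutator calculus; these subgroups contain a full maximal torus, which
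we must omit in order to have an infinite centre. We also borrow two
ideas from algebraic $K$-theory. Generators indexed by unimodular vectors
appear in van der Kallen's paper \cite{vdK}, and rewriting a commutator
with a different index is familiar from the study of central extensions
of Steinberg groups \cite[\S5]{Milnor}.

Section~\ref{s:2} defines $\Gamma$ and $Z$ and deals with the easy
assertions. Finite presentability is proved in Section~\ref{s:3}.

\section{The group $\Gamma$: everything but finite presentability}
\label{s:2}

We use two standard results.

\begin{lem}[Kazhdan; see {\cite[\S\S1.3, 1.4, 1.7]{BHV}}]\label{l:T}
For every local field $\K$, the group $\SL_3(\K)$ has Property~(T).
Property~(T) passes to finite direct products, to quotients and to
lattices.\qed
\end{lem}

\begin{lem}[Borel, Harish-Chandra; see {\cite[Theorem~5.7]{PR}}]
\label{l:lattice}
If $G$ is a connected linear algebraic $\Q$-group with no nontrivial
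character, then the $S$-arithmetic group $G(\Z[1/p])$ is a lattice in
$G(\R)\times G(\Q_p)$ for every prime $p$.\qed
\end{lem}

\begin{defn}\label{d:Gamma}
Let $G$ be the algebraic group of $5\times5$ matrices
\[
m(f,g,v,t)=\begin{pmatrix}1&f&t\\0&g&v\\0&0&1\end{pmatrix},
\]
where $g\in\SL_3$, $f$ is a row of length $3$, $v$ is a column of length
$3$, and $t$ is a scalar. Identify $g$ with $m(0,g,0,0)$, and put
\[
a(f)=m(f,I,0,0),\qquad b(v)=m(0,I,v,0),\qquad z(t)=m(0,I,0,t).
\]
Fix a prime $p$, and set $A=\Z[1/p]$, $\Gamma=G(A)$ and $Z=z(\Z)$.
\end{defn}

The elements $z(t)$ are central, so $Z$ is an infinite cyclic central
subgroup of $\Gamma$. With the convention $[x,y]=xyx^{-1}y^{-1}$, matrix
multiplication gives
\begin{gather}
g\,a(f)\,g^{-1}=a(fg^{-1}),\qquad g\,b(v)\,g^{-1}=b(gv),\qquad
[a(f),b(v)]=z(fv),\label{e:rel}\\
z(t)\,b(v)\,a(f)\,g=m(fg,g,v,t).\label{e:nf}
\end{gather}
In particular, over any commutative ring, $G$ is generated by $\SL_3$ and
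the elements $a(f)$ and $b(v)$. We write $f_1,f_2,f_3$ for the standard
basis of rows and $e_1,e_2,e_3$ for that of columns.

\begin{prop}\label{p:easy}
The group $\Gamma$ is a lattice in $G(\R)\times G(\Q_p)$. Both $\Gamma$
and $\Gamma/Z$ are Kazhdan, and $\Gamma/Z$ is non-Hopfian.
\end{prop}

\begin{proof}
The group $G$ is an extension of $\SL_3$ by a unipotent group. Hence it
is connected and has no nontrivial character, and Lemma~\ref{l:lattice}
gives the first assertion.

For the second, by Lemma~\ref{l:T}, it is enough to show that $G(\K)$ is
Kazhdan for $\K=\R$ and $\K=\Q_p$. This is the usual argument of Mautner.
A unitary representation $\pi$ of $G(\K)$ that almost has invariant
vectors has a nonzero vector $\xi$ fixed by $\SL_3(\K)$. Let $u=a(rf_i)$
or $u=b(re_i)$, with $r\in\K$. By (\ref{e:rel}), some diagonal matrix
$d\in\SL_3(\K)$ satisfies $d^nud^{-n}\to1$. Then
\[
\|\pi(u)\xi-\xi\|=\|\pi(d^nud^{-n})\xi-\xi\|\longrightarrow0,
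\]
so $u$ fixes $\xi$. These elements and $\SL_3(\K)$ generate $G(\K)$,
which therefore fixes $\xi$.

Finally, conjugation by $\diag(p,1,1,1,1)$ is the automorphism
$m(f,g,v,t)\mapsto m(pf,g,v,pt)$ of $\Gamma$. It maps $Z$ into $Z$, so it
induces a surjective endomorphism of $\Gamma/Z$. This endomorphism kills
the class of $z(1/p)$, which is nontrivial.
\end{proof}

\begin{rem}
The same group $\Gamma/Z$ has the two other properties considered in
\cite{Cor}. First, its outer automorphism group is infinite. Indeed,
conjugation by $\diag(p,1,1,1,p)$ fixes $Z$ and acts on the subquotient
$b(A^3)z(A)/z(A)\simeq A^3$ with determinant $p^{-3}$, whereas inner
automorphisms act with determinant $1$. Secondly, it is non-coHopfian:
for a prime $q\ne p$, the map $m(f,g,v,t)\mapsto m(qf,g,v,qt)$ induces an
endomorphism of $\Gamma/Z$, which is injective because $A/\Z$ has no
$q$-torsion, and is not surjective because $qA\ne A$.
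\end{rem}

\section{A finite presentation of $\Gamma$}\label{s:3}

Put $L=\SL_3(A)$. Let $V$ and $V^*$ be the groups of columns and of rows
of length $3$ over $A$, on which $g\in L$ acts by $v\mapsto gv$ and
$f\mapsto fg^{-1}$.

The ring $A$ is Euclidean, and the powers $p^k$, $k\in\Z$, generate it
additively. So, for $n\ge2$, the elementary matrices $E_{ij}(p^k)$
generate $\SL_n(A)$, and any row or column of length $n$ can be moved
into the first coordinate axis by an element of $\SL_n(A)$.

Our starting point is a special case of the finite presentability of
$S$-arithmetic subgroups of reductive groups over number fields.

\begin{lem}[see {\cite[Th\'eor\`eme~6.2]{BS}} or
{\cite[Theorem~5.11]{PR}}]\label{l:L}
The group $L$ is finitely presented.\qed
\end{lem}

We first adjoin the columns.

\begin{lem}\label{l:affine}
The group $L\ltimes V$ is finitely presented.
\end{lem}

\begin{proof}
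The stabilizer $L_1\simeq\SL_2(A)\ltimes A^2$ of $e_1$ in $L$ is
generated by the $E_{ij}(p^k)$ with $j\ne1$, hence by
$\diag(1,p,p^{-1})$ and the four matrices $E_{ij}(1)$ with $j\ne1$. To a
finite presentation of $L$, add a generator $x$ and the relations saying
that $x$ commutes with these five matrices. For $v=ge_1$ with $g\in L$,
the element $x_v=gxg^{-1}$ then depends only on $v$, and
$hx_vh^{-1}=x_{hv}$ for all $h\in L$. Add two more relations,
\begin{equation}\label{e:two}
x_{e_1+e_2}=x_{e_1}x_{e_2},\qquad x_{pe_1}=x_{e_1}^p,
\end{equation}
and call the resulting finitely presented group $\Delta$. All these
relations hold in $L\ltimes V$ with $x=e_1$. So there is a homomorphism
$\rho:\Delta\to L\ltimes V$ that is the identity on $L$ and sends $x_v$
to $v$. We construct its inverse.

Let $B=\{p^ke_i:k\in\Z,\ 1\le i\le3\}$. Two vectors $v,w\in B$ on
different axes are the first two columns of a matrix in $L$. Conjugating
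(\ref{e:two}) by this matrix gives
\begin{equation}\label{e:all}
x_{v+w}=x_vx_w,\qquad x_{pv}=x_v^p.
\end{equation}
Hence the $x_v$, $v\in B$, commute with each other: for different axes
because $v+w=w+v$, and for the same axis by the second equality. As an
abelian group, $V$ is presented by the generators $v\in B$ and the
relations saying that the generator $pv$ is $p$ times the generator $v$.
So there is a homomorphism $\sigma:V\to\Delta$ with $\sigma(v)=x_v$ for
$v\in B$.

Let $g=E_{ij}(p^k)$ and $v\in B$. Then either $gv=v$, or $gv=v+w$ with
$w\in B$ on another axis. In both cases, using (\ref{e:all}) in the
second,
\[
\sigma(gv)=x_{gv}=g\,\sigma(v)\,g^{-1}.
\]
Since $B$ generates $V$ and these matrices generate $L$, the map $\sigma$
is $L$-equivariant. It thus extends to a homomorphism
$\sigma:L\ltimes V\to\Delta$ that is the identity on $L$. This is onto,
since its image contains $L$ and $x$, and injective, since $\rho\sigma$
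is the identity.
\end{proof}

Now let $\Pi$ be the amalgamated product
\[
\Pi=(L\ltimes V^*)\ast_L(L\ltimes V).
\]
Its two factors are isomorphic, by transposing rows and applying the
inverse transpose to $L$. As $L$ is finitely generated,
Lemma~\ref{l:affine} shows that $\Pi$ is finitely presented. We again
write $a(f)$ and $b(v)$ for the elements of $\Pi$, and of its quotients,
given by $f\in V^*$ and $v\in V$.

\begin{prop}\label{p:fp}
The group $\Gamma$ is isomorphic to the quotient $\widetilde\Gamma$ of
$\Pi$ by the single relation $[a(f_1),b(e_2)]=1$. In particular, it is
finitely presented.
\end{prop}

\begin{proof}
By (\ref{e:rel}) and (\ref{e:nf}), there is a surjective homomorphism
$\varphi:\widetilde\Gamma\to\Gamma$ sending $g$, $a(f)$ and $b(v)$ to the
matrices with the same names. To prove that it is injective, we study the
commutators $c(f,v)=[a(f),b(v)]$ in $\widetilde\Gamma$.

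\begin{fact}\label{f:1}
If $fv=0$, then $c(f,v)=1$.
\end{fact}

\begin{proof}
Conjugation by $g\in L$ takes $c(f,v)$ to $c(fg^{-1},gv)$. With
$g=\diag(p^{-k},p^k,1)$, the added relation becomes $c(p^kf_1,p^ke_2)=1$.
Any $r,s\in A$ are integer multiples of a common $p^k$, so
$c(rf_1,se_2)=1$.

In general we may assume that $f\ne0$ and, after conjugating, that
$f\in Af_1$. Then $v\in Ae_2\oplus Ae_3$. The lower right copy of
$\SL_2(A)$ fixes $f$ and can move $v$ into $Ae_2$, which is the case just
treated.
\end{proof}

\begin{fact}\label{f:2}
There is a map $\zeta:A\to\widetilde\Gamma$ such that
$c(rf_i,se_i)=\zeta(rs)$ for all $r,s\in A$ and all $i$.
\end{fact}

\begin{proof}
A commutator $[x,y]$ is unchanged if one of its entries is multiplied on
the right by an element commuting with the other. So, by Fact~\ref{f:1},
$c(f,v)$ is unchanged if we add to $f$ a row that annihilates $v$, or add
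to $v$ a column that $f$ annihilates. For $i\ne j$, three such moves give
\begin{equation}\label{e:key}
c(rf_i,\,se_i)=c(rf_i+f_j,\,se_i)=c(rf_i+f_j,\,rse_j)=c(f_j,\,rse_j);
\end{equation}
the middle one is allowed because $(rf_i+f_j)(rse_j-se_i)=0$. The case
$r=1$ shows that $\zeta(s)=c(f_j,se_j)$ does not depend on $j$, and then
(\ref{e:key}) is the required formula.
\end{proof}

Let $N$ be the subgroup of $\widetilde\Gamma$ generated by $a(V^*)$ and
$b(V)$. It is normalized by $L$, so $\widetilde\Gamma=NL$.

\begin{fact}\label{f:3}
The map $\zeta$ is a homomorphism from $A$ to the centre of $N$.
\end{fact}

\begin{proof}
Given $j$, choose $i\ne j$. By Fact~\ref{f:1}, and because $V^*$ and $V$
are abelian, both $a(f_i)$ and $b(te_i)$ commute with $a(Af_j)$ and
$b(Ae_j)$. So does their commutator $\zeta(t)$. As $j$ is arbitrary,
$\zeta(t)$ is central in $N$. The identity
$[x,yy']=[x,y]\,y[x,y']y^{-1}$ now gives $\zeta(s+t)=\zeta(s)\zeta(t)$.
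\end{proof}

By Facts~\ref{f:1} and~\ref{f:2}, the generators $a(rf_i)$ and $b(se_j)$
of $N$ commute modulo the central subgroup $\zeta(A)$. Every element of
$\widetilde\Gamma$ can therefore be written
\[
\gamma=\zeta(t)\,b(v)\,a(f)\,g\qquad
(t\in A,\ v\in V,\ f\in V^*,\ g\in L).
\]
By (\ref{e:rel}) and (\ref{e:nf}), $\varphi(\gamma)=m(fg,g,v,t)$. If this
matrix is the identity, then $g=I$ and $f$, $v$, $t$ all vanish, so
$\gamma=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $\Gamma$ and $Z$ as in Definition~\ref{d:Gamma}.
Proposition~\ref{p:fp} gives a finite presentation of $\Gamma$, and
adding the relation $[a(f_1),b(e_1)]=1$ gives one of $\Gamma/Z$. The
other assertions are Proposition~\ref{p:easy}.
\end{proof}

\begin{rem}
Abels' criterion, in the form given in \cite{Err}, could also be applied
to our $G$; what we contribute is a proof that does without it. We have
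not reproved the finite presentability of the four-block groups of
\cite{Cor}, which the theorem does not require.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AbelsEx} H.~Abels, \emph{An example of a finitely presented
solvable group}, Homological group theory (Durham, 1977), London Math.
Soc. Lecture Note Ser. 36, Cambridge Univ. Press, 1979, 205--211.

\bibitem{Abels} H.~Abels, \emph{Finite presentability of $S$-arithmetic
groups. Compact presentability of solvable groups}, Lecture Notes in
Math. 1261, Springer, 1987.

\bibitem{BHV} B.~Bekka, P.~de~la~Harpe and A.~Valette, \emph{Kazhdan's
Property~(T)}, New Math. Monogr. 11, Cambridge Univ. Press, 2008.

\bibitem{BS} A.~Borel and J.-P.~Serre, \emph{Cohomologie d'immeubles et
de groupes $S$-arithm\'etiques}, Topology \textbf{15} (1976), 211--232.

\bibitem{Cor} Y.~de~Cornulier, \emph{Finitely presentable, non-Hopfian
groups with Kazhdan's Property~(T) and infinite outer automorphism
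group}, Proc. Amer. Math. Soc. \textbf{135} (2007), 951--959;
arXiv:math/0502140.

\bibitem{Err} Y.~de~Cornulier, Erratum to \cite{Cor}, Proc. Amer. Math.
Soc. \textbf{139} (2011), 383--384.

\bibitem{Hall} P.~Hall, \emph{The Frattini subgroups of finitely
generated groups}, Proc. London Math. Soc. (3) \textbf{11} (1961),
327--352.

\bibitem{vdK} W.~van~der~Kallen, \emph{Another presentation for Steinberg
groups}, Indag. Math. \textbf{39} (1977), 304--312.

\bibitem{Kneser} M.~Kneser, \emph{Erzeugende und Relationen
verallgemeinerter Einheitengruppen}, J. Reine Angew. Math.
\textbf{214/215} (1964), 345--349.

\bibitem{Milnor} J.~Milnor, \emph{Introduction to algebraic $K$-theory},
Ann. of Math. Stud. 72, Princeton Univ. Press, 1971.

\bibitem{OW} Y.~Ollivier and D.~T.~Wise, \emph{Kazhdan groups with
infinite outer automorphism group}, Trans. Amer. Math. Soc. \textbf{359}
(2007), 1959--1976.

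\bibitem{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and
number theory}, Pure Appl. Math. 139, Academic Press, 1994.

\bibitem{SR} Y.~Santos Rego, \emph{Presentations of parabolics in some
elementary Chevalley--Demazure groups}, arXiv:1801.05320.

\bibitem{Thom} A.~Thom, \emph{Examples of hyperlinear groups without
factorization property}, Groups Geom. Dyn. \textbf{4} (2010), 195--208.

\bibitem{Wang} S.~P.~Wang, \emph{On the Mautner phenomenon and groups
with property~(T)}, Amer. J. Math. \textbf{104} (1982), 1191--1210.

\end{thebibliography}

\end{document}
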